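\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{exmp}{Example}
\newtheorem{defn}{Definition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\co{\mathcal{O}}
\def\dd{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\abs#1{\lvert #1\rvert}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Return probabilities on self-similar graphs]
{A short proof of the asymptotics of the return probabilities
on self-similar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"on and Teufl showed that the simple random walk on a symmetrically
self-similar graph is back at the origin vertex after $n$ steps with
probability $n^{-d_s/2}(\sigma(\log_\tau n)+\co(n^{-1}))$, up to parity,
where $\sigma$ is periodic and holomorphic. A short proof is given, starting
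from the axioms for these graphs. It yields the same error term, the same
strip of holomorphy and the Fourier series of $\sigma$.

No iteration theory of rational functions is needed. Since the Green function
is the transform of a positive measure, the rational map in its functional
equation may simply be replaced by its linear part. One contour integral then
gives the return probabilities.
\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

Random walks on self-similar graphs are the discrete models from which
diffusions on fractals are built, see Barlow and Perkins \cite{BP}. Such a
graph repeats itself only along a geometric sequence of scales. The power law
for its return probabilities may therefore carry a factor which is periodic in
the logarithm of time.

For the Sierpi\'nski graph this phenomenon was established by Grabner and
Woess \cite{GW}, see also \cite[Section~16]{W}. They started from an equation
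\[ G(z)=f(z)\,G(d(z)) \]
for the Green function $G$, with rational $f$ and $d$, which goes back to
Rammal and Toulouse \cite{R,RT}. Kr\"on \cite{K} extended the equation to all
symmetrically self-similar graphs. For this class Kr\"on and Teufl
\cite[Theorem~6]{KT} proved that
\begin{equation}\label{eq:main}
 p^{(n)}(o,o)=n^{-\frac{\log\mu}{\log\tau}}
 \biggl(\sigma\biggl(\frac{\log n}{\log\tau}\biggr)+\co(n^{-1})\biggr),
\end{equation}
with the usual modification for bipartite graphs. Here $o$ is the origin
vertex, $\mu$ and $\tau$ are the scaling factors of mass and time, and
$\sigma$ is $1$-periodic and holomorphic in a strip. (Numbered statements of
\cite{KT} are quoted from its arXiv version.)

The analytic part of their proof has three stages. First, $G$ is continued
analytically by means of the description of the Fatou and Julia sets of $d$ in
\cite{K}. Next, a product over backward orbits of $d$ turns $G$ into a
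$d$-invariant function, whose behaviour at $z=1$ is given by a lemma of Teufl
\cite{T1} built on ideas of de Bruijn \cite{dB} and Odlyzko \cite{O}. Last,
the singularity analysis of \cite{FO,O} is applied to an infinite Fourier
series of singular terms. The later survey of Derfel, Grabner and Vogl
\cite{DGV} describes the method of \cite{KT,T2} as a linearisation by the
Koenigs function of $d$. We know of no shorter route in the literature.

The present note proves \eqref{eq:main} without Julia sets, backward orbits,
linearising coordinates or transfer theorems. Apart from elementary complex
analysis we use only the spectral theorem, Kac's formula for mean return times
and Hankel's integral for $1/\Gamma$.

Section~\ref{sec:ssg} contains the definitions and a count of the edges of a
cell graph. In Section~\ref{sec:green} the functional equation is derived from
a single excursion of the walk into a cell. This is the Schur complement
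computation familiar from spectral decimation, see Malozemov and Teplyaev
\cite{MT} and Hirschler and Woess \cite{HW}. In Section~\ref{sec:scaling} the
same excursion gives $f(1)=\tau/\mu$. This identity and the use of Kac's
formula for it are due to \cite{KT}. Applying the formula to the whole
boundary of a cell, instead of one vertex, makes the path decompositions of
that paper unnecessary.

The main step is taken in Section~\ref{sec:asymptotic}. If $s\to0$ in a sector
avoiding the negative axis, then
\[ G\bigl(1-s+\co(\abs{s}^2)\bigr)=G(1-s)\bigl(1+\co(\abs{s})\bigr). \]
This is a Harnack-type estimate of a classical kind for Stieltjes transforms,
and it holds on every locally finite graph. What seems to be new is that it
can take the place of the linearisation. It shows that
$H(s)=s^{1-\log_\tau\mu}\,G(1-s)$ satisfies $H(s/\tau)=H(s)(1+\co(\abs{s}))$.
Hence $H(\tau^{-k}s)$ converges, and the limit is the periodic amplitude of
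$G$. The return probabilities are then read off from a Hankel contour, as in
\cite{FO}. In the variable $s=-\log z$ this contour consists of just two
segments, and the Fourier series plays no part in the error estimate.

The last two sections are not needed for \eqref{eq:main}.
Section~\ref{sec:transition} extends the formula to arbitrary pairs of
vertices, and Section~\ref{sec:examples} gives two examples. The separate
question of when $\sigma$ is constant, for which see \cite[Section~6]{KT}, is
not treated here.

\section{Symmetrically self-similar graphs}\label{sec:ssg}

Let $X=(VX,EX)$ be an infinite, connected, locally finite, simple graph. For
$C\subset VX$ the \emph{boundary} $\theta C$ consists of the vertices outside
$C$ with a neighbour in $C$, and $\hat C$ is the subgraph induced on
$C\cup\theta C$. Fix $F\subset VX$. The components of $VX\setminus F$ are the
\emph{cells}. The \emph{reduced graph} $X_F$ has vertex set $F$, and two
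distinct vertices are adjacent in it when they lie in the boundary of a common
cell. The following axioms come from \cite{K,KT}.

\begin{defn}
The graph $X$ is \emph{symmetrically self-similar} with respect to $F$ and
$\psi:VX\to F$ if
\begin{itemize}
\item[(F1)] no edge of $X$ has both ends in $F$;
\item[(F2)] distinct cells share at most one boundary vertex;
\item[(F3)] $\psi$ maps $X$ isomorphically onto $X_F$;
\item[(S1)] cells are finite, and for any two cells $B$, $C$ some isomorphism
 $\hat B\to\hat C$ takes $\theta B$ to $\theta C$;
\item[(S2)] for every cell $C$, the automorphisms of $\hat C$ preserving
 $\theta C$ act transitively on the ordered pairs of distinct vertices of
 $\theta C$.
\end{itemize}
The components of $VX\setminus\psi(F)$ are the \emph{$2$-cells}. A vertex $o$
with $\psi(o)=o$ is an \emph{origin vertex}.
\end{defn}

From now on $X$ is symmetrically self-similar and has an origin vertex $o$.
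The hypothesis in \cite{KT} that the degrees are bounded will be used only
through local finiteness. We put $\theta=\abs{\theta C}$ for a cell $C$. Since
$X_F$ has edges, $\theta\ge2$.

The next lemma is known, see \cite[Section~3]{K}.

\begin{lem}\label{lem:count}
Let $C$ be a cell.
\begin{enumerate}[\upshape(a)]
\item Every $v\in\theta C$ has degree $\theta-1$ in $\hat C$.
\item All $2$-cells contain the same number $\mu\ge2$ of cells, and
 $2\abs{E\hat C}=\mu\theta(\theta-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (S1) and (S2) this degree is a constant $\gamma$. If $v\in F$ lies in
the boundary of $c(v)$ cells, then (F1) and (F2) give
\begin{equation}\label{eq:deg}
 \deg_X v=c(v)\,\gamma,\qquad \deg_{X_F}v=c(v)\,(\theta-1).
\end{equation}
For $v=o$ the two degrees agree by (F3).

(b) By (F2), $X_F$ is the edge-disjoint union of the complete graphs on the
sets $\theta B$, where $B$ runs through the cells. By (F1) and (F3) every edge
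in $\theta B$ has an end outside $\psi(F)$, and any such end lies in the same
$2$-cell as $B$. Thus every $2$-cell $D$ meets $F$, and the number of edges of
$X_F$ with an end in $D$ is $\binom\theta2$ times the number of cells in $D$.
Two vertices of $F$ can be joined in $X$ avoiding $\psi(F)$ exactly when this
is possible in $X_F$. Therefore $D\cap F=\psi(C')$ for some cell $C'$, and the
edges just counted are the images of the edges of $\hat C'$. By (S1) there are
$\abs{E\hat C}$ of them. Finally, (a) and (F1) give
$\abs{E\hat C}\ge\theta(\theta-1)$, so $\mu\ge2$.
\end{proof}

\section{The Green function of the origin vertex}\label{sec:green}

Let $P$ be the transition matrix of the simple random walk on $X$, let
$p^{(n)}(x,y)$ be the entries of $P^n$, and let
$G(z)=\sum_{n\ge0}p^{(n)}(o,o)z^n$. The operator $P$ is a self-adjoint
contraction of $\ell^2(VX,\deg_X)$. By the spectral theorem there is a
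probability measure $\nu$ on $[-1,1]$ with moments $p^{(n)}(o,o)$. Hence
\begin{equation}\label{eq:spectral}
 G(z)=\int\frac{\dd\nu(\lambda)}{1-\lambda z},
\end{equation}
and this formula continues $G$ holomorphically to
$\Omega=\C\setminus\bigl((-\infty,-1]\cup[1,\infty)\bigr)$.

Start the simple random walk $(Z_n)$ on a cell graph $\hat C$ at
$v\in\theta C$, and let $T$ be the first time $n\ge1$ with $Z_n\in\theta C$.
We set
\[ u(z)=\E\bigl[z^T;\,Z_T=v\bigr],\qquad
   h(z)=\E\bigl[z^T;\,Z_T\ne v\bigr]. \]
By (S1) and (S2) these series depend neither on $C$ nor on $v$, and each
vertex of $\theta C\setminus\{v\}$ contributes $h/(\theta-1)$ to $h$. As $C$
is finite and connected, $T$ has exponential tails, and $u(1)$ and $h(1)$ are
positive with sum $1$. So
\[ f=\frac1{1-u}\qquad\text{and}\qquad d=\frac h{1-u} \]
have non-negative coefficients and radius of convergence greater than $1$.
They are the \emph{return function} and the \emph{transition function} of
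\cite{KT}. Indeed, cutting the walk at its visits to $v$ shows that $d$
generates the law of the hitting time of $\theta C\setminus\{v\}$, and $f$ the
probabilities of being at $v$ before that time. Clearly $d(1)=1$. By (F1) we
have $T\ge2$, whence $d'(1)\ge2$ and $\abs{d(z)}\le\abs{z}^2$ for
$\abs z\le1$.

\begin{lem}\label{lem:funceq}
For $\abs z<1$ we have $G(z)=f(z)\,G(d(z))$.
\end{lem}

\begin{proof}
It suffices to take $0<z<1$, so that all terms below are non-negative. From
$v\in F$ the walk on $X$ enters each of the $c(v)$ adjacent cells with the
same probability. Until its next visit to $F$ it moves like the walk on that
cell graph. By (F2) and \eqref{eq:deg}, the generating functions for the
passage from one visit in $F$ to the next thus form the matrix
$u(z)I+h(z)P_F$, where $P_F$ is the transition matrix of the simple random
walk on $X_F$. Cutting closed paths from $o$ at their visits to $F$, we get
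\[ G(z)=\sum_{k\ge0}\bigl(u(z)I+h(z)P_F\bigr)^k(o,o)
       =\sum_{j\ge0}\frac{h(z)^j}{(1-u(z))^{j+1}}\,P_F^j(o,o). \]
By (F3) and $\psi(o)=o$ we have $P_F^j(o,o)=p^{(j)}(o,o)$.
\end{proof}

\begin{lem}\label{lem:minus}
If $X$ is not bipartite, then $G$ extends holomorphically to a neighbourhood
of $-1$.
\end{lem}

\begin{proof}
We have $\abs{h(-1)}\le h(1)=1-u(1)\le1-u(-1)$. If one of these inequalities
is strict, then $\abs{d(-1)}<1$, and $f(z)G(d(z))$ is the required extension.
Otherwise $u$ is even and $h$ is even or odd, so $f$ is even and $d$ is even
or odd. The iterates $d^k$ tend to $0$ in the open unit disc, and
Lemma~\ref{lem:funceq} shows that $G=\prod_{k\ge0}f\circ d^k$ is even. Then no
closed path from $o$ has odd length, and $X$ is bipartite.
\end{proof}

\section{Scaling factors and spectral dimension}\label{sec:scaling}

The numbers $\mu$ and $\tau=d'(1)$ are the \emph{mass} and \emph{time scaling
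factors}, and $d_s=2\log\mu/\log\tau$ is the \emph{spectral dimension}. We
abbreviate $\alpha=d_s/2$. The following is \cite[Theorem~4]{KT} in our
setting.

\begin{thm}\label{thm:kac}
We have $f(1)=\tau/\mu=\tau^{1-\alpha}$ and $0<\alpha<1$.
\end{thm}

\begin{proof}
Kac's formula \cite{Kac} says that $\sum_{v\in A}m(v)\,\E_v[T_A]=1$ for a
finite irreducible Markov chain with stationary distribution $m$, where $T_A$
is the first positive time in a non-empty set $A$. Take the walk on $\hat C$
and $A=\theta C$. By Lemma~\ref{lem:count} each $v\in\theta C$ has
$m(v)=(\theta-1)/(2\abs{E\hat C})=1/(\mu\theta)$. Hence
$u'(1)+h'(1)=\E[T]=\mu$. Differentiating $1-d=f\cdot(1-u-h)$ at $z=1$ gives
$\tau=f(1)\mu$. The bounds on $\alpha$ follow from $\mu\ge2$ and $f(1)>1$.
\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotic}

Logarithms and powers take their principal values, and
$\log_\tau s=\log s/\log\tau$. For $0<\delta<\pi$ and $b>1$ let
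\[ \Delta_\delta=\{s\in\C\setminus\{0\}:\abs{\arg s}\le\delta\},\qquad
   S(b)=\{\xi\in\C:\abs{\Im\xi}<\pi/\log b\}. \]
Implied constants may depend on $X$ and $\delta$. The next lemma uses nothing
but \eqref{eq:spectral}.

\begin{lem}\label{lem:stable}
Let $0<\delta<\pi$ and $A>0$. If $s\in\Delta_\delta$ is small enough and
$\abs{z-(1-s)}\le A\abs s^2$, then $z\in\Omega$ and, uniformly in $z$,
\[ G(z)=G(1-s)\bigl(1+\co(\abs s)\bigr). \]
\end{lem}

\begin{proof}
The points $w_\lambda=1-\lambda(1-s)$ with $-1\le\lambda\le1$ form the segment
from $2-s$ to $s$. For small $s$ this segment is seen from $0$ under an angle
of at most $(\pi+\delta)/2<\pi$. Put $\kappa=\cos\frac{\pi+\delta}4>0$.
Rotating the bisector of that angle onto the positive axis, we find $\zeta$
with $\abs\zeta=1$ and $\Re(\zeta w_\lambda)\ge\kappa\abs{w_\lambda}$ for all
$\lambda$. This has two consequences:
\[ \abs{w_\lambda}\ge\min\{\Re(\zeta w_{1}),\Re(\zeta w_{-1})\}
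   \ge\kappa\abs s,\qquad
   \abs{G(1-s)}\ge\Re\int\frac{\dd\nu(\lambda)}{\zeta w_\lambda}
   \ge\kappa\int\frac{\dd\nu(\lambda)}{\abs{w_\lambda}}. \]
Now $1-\lambda z$ differs from $w_\lambda$ by at most $A\abs s^2$. For small
$s$ it therefore has modulus at least $\kappa\abs s/2$. Thus $z\in\Omega$ and
\[ \abs{G(z)-G(1-s)}
   \le\int\frac{A\abs s^2\dd\nu(\lambda)}{\abs{1-\lambda z}\,\abs{w_\lambda}}
   \le\frac{2A}{\kappa^2}\,\abs s\,\abs{G(1-s)}. \qedhere \]
\end{proof}

We can now prove the singular expansion \cite[Theorem~5]{KT}.

\begin{thm}\label{thm:green}
There is a $1$-periodic holomorphic function $\omega$ on $S(\tau)$ such that,
for every $\delta\in(0,\pi)$,
\[ G(1-s)=s^{\frac{d_s}2-1}\bigl(\omega(\log_\tau s)+\co(\abs s)\bigr)
   \qquad(s\in\Delta_\delta,\ \abs s\le1). \]
\end{thm}

\begin{proof}
Since $d(1-s/\tau)=1-s+\co(\abs s^2)$, Lemma~\ref{lem:stable} applies to
$z=d(1-s/\tau)$ for small $s\in\Delta_\delta$. In particular this point lies
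in $\Omega$, so the identity of Lemma~\ref{lem:funceq} at $1-s/\tau$ extends
analytically from positive $s$ to all these $s$. By Theorem~\ref{thm:kac},
\[ G(1-s/\tau)=f(1-s/\tau)\,G\bigl(d(1-s/\tau)\bigr)
   =\tau^{1-\alpha}\,G(1-s)\bigl(1+\co(\abs s)\bigr). \]
For $H(s)=s^{1-\alpha}G(1-s)$ this reads $H(s/\tau)=H(s)(1+\co(\abs s))$, and
therefore
\[ H(\tau^{-k}s)=H(s)\prod_{j=0}^{k-1}\bigl(1+\co(\tau^{-j}\abs s)\bigr). \]
As $k\to\infty$ the product converges uniformly for small
$s\in\Delta_\delta$, and its value is $1+\co(\abs s)$. Since $\delta$ is
arbitrary and $s$ may be replaced by $\tau^{-j}s$, the limit
$K(s)=\lim_{k\to\infty}H(\tau^{-k}s)$ exists locally uniformly on
$\C\setminus(-\infty,0]$. It is holomorphic and satisfies $K(\tau s)=K(s)$, so
it is bounded on $\Delta_\delta$. Hence $H(s)=K(s)+\co(\abs s)$ for small
$s\in\Delta_\delta$, and by compactness for all $s\in\Delta_\delta$ with
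$\abs s\le1$. Take $\omega(\xi)=K(\tau^\xi)$.
\end{proof}

Write $\hat\omega(k)=\int_0^1\omega(\xi)e^{-2k\pi i\xi}\dd\xi$. We come to the
main result, \cite[Theorem~6]{KT}.

\begin{thm}\label{thm:main}
Let $X$ be a symmetrically self-similar graph with origin vertex $o$. The
series
\begin{equation}\label{eq:sigma}
 \sigma(\xi)=\sum_{k\in\Z}
 \frac{\hat\omega(-k)}{\Gamma\bigl(1-\frac{\log\mu-2k\pi i}{\log\tau}\bigr)}
 \,e^{2k\pi i\xi}
\end{equation}
defines a $1$-periodic holomorphic function on $S(\tau^2)$. Put $q=2$ if $X$
is bipartite and $q=1$ otherwise. For positive multiples $n$ of $q$,
\[ p^{(n)}(o,o)=q\,n^{-\frac{d_s}2}
   \biggl(\sigma\biggl(\frac{\log n}{\log\tau}\biggr)+\co(n^{-1})\biggr), \]
and $p^{(n)}(o,o)=0$ if $q$ does not divide $n$.
\end{thm}

\begin{proof}
For $\pi/2<\delta<\pi$ let $L_\delta$ be the boundary of $\Delta_\delta$,
running from $\infty\cdot e^{-i\delta}$ through $0$ to
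$\infty\cdot e^{i\delta}$. Hankel's formula states that
\[ \frac1{2\pi i}\int_{L_\delta}t^{a-1}e^t\dd t=\frac1{\Gamma(1-a)}
   \qquad(\Re a>0). \]
Let $\abs{\Im\xi}<(\pi-\delta)/\log\tau$. Along $L_\delta$ the point
$\log_\tau t-\xi$ stays in a closed substrip of $S(\tau)$, where the Fourier
series of $\omega$ converges absolutely and uniformly. Integration term by
term gives
\begin{equation}\label{eq:hankel}
 \frac1{2\pi i}\int_{L_\delta}t^{\alpha-1}\,\omega(\log_\tau t-\xi)\,e^t\dd t
 =\sigma(\xi),
\end{equation}
and shows that \eqref{eq:sigma} converges locally uniformly for these $\xi$.
Letting $\delta$ decrease to $\pi/2$ proves the first assertion.

If $X$ is bipartite, then $p^{(n)}(o,o)=0$ for odd $n$, and $G$ is even. Let
$q$ divide $n$ and put $g(s)=G(e^{-s})$. In both cases $g(s)e^{ns}$ has period
$2\pi i/q$, so Cauchy's formula takes the form
\[ p^{(n)}(o,o)=\frac q{2\pi i}\int_{1-\pi i/q}^{1+\pi i/q}g(s)e^{ns}\dd s. \]
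Consider the closed pentagon with corners $0$, $1\pm\pi i/q$ and
$-\eps\pm\pi i/q$. The function $g$ is holomorphic off
$(-\infty,0]+\pi i\Z$. If $q=1$, it is also holomorphic near $\pm\pi i$, by
Lemma~\ref{lem:minus}. So we can fix $\eps>0$ such that $g$ is holomorphic at
every point of the pentagon except $0$. Let
$\delta=\arg(-\eps+\pi i/q)\in(\pi/2,\pi)$. The pentagon lies in
$\Delta_\delta\cup\{0\}$, and its two sides at $0$ form a bounded piece
$\Lambda$ of $L_\delta$.

Lemma~\ref{lem:stable} with $z=e^{-s}$ and Theorem~\ref{thm:green} give
\begin{equation}\label{eq:g}
 g(s)=s^{\alpha-1}\omega(\log_\tau s)+\co(\abs s^\alpha)
\end{equation}
for small $s\in\Delta_\delta$, and hence on the whole pentagon minus $0$.
Recall that $\omega(\log_\tau s)$ is bounded on $\Delta_\delta$. As
$\alpha>0$, the integral over a small arc around the corner $0$ tends to zero
with its radius, and Cauchy's theorem applies to the pentagon. The horizontal
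sides cancel by periodicity, which leaves
\[ p^{(n)}(o,o)=\frac q{2\pi i}\int_\Lambda g(s)e^{ns}\dd s. \]
On $L_\delta\setminus\Lambda$ we have $\abs s>1$, so there the main term of
\eqref{eq:g} is itself $\co(\abs s^\alpha)$. Consequently
\[ p^{(n)}(o,o)=\frac q{2\pi i}\int_{L_\delta}
   s^{\alpha-1}\omega(\log_\tau s)\,e^{ns}\dd s
   +\co\biggl(\int_0^\infty r^\alpha e^{nr\cos\delta}\dd r\biggr). \]
By the substitution $t=ns$ and \eqref{eq:hankel}, the first term equals
$q\,n^{-\alpha}\sigma(\log_\tau n)$. The second is $\co(n^{-\alpha-1})$,
because $\cos\delta<0$.
\end{proof}

In \cite[Theorem~6]{KT} the argument of $\Gamma$ is printed with
$\log\mu+2k\pi i$. That sign is a misprint. For $a=(\log\mu-2k\pi i)/\log\tau$
the term $\hat\omega(-k)(1-z)^{a-1}$ of the singular expansion has
coefficients asymptotic to $\hat\omega(-k)\,n^{-a}/\Gamma(1-a)$, in agreement
with \eqref{eq:sigma}.

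\section{Arbitrary pairs of vertices}\label{sec:transition}

In \cite[Theorem~8]{KT} the asymptotics are carried over to $p^{(n)}(x,y)$,
with error $o(1)$, by a ratio limit theorem from \cite{GW}. An energy estimate
of the type used by Barlow, Coulhon and Kumagai \cite{BCK} does this directly
and supplies a rate. The quotient of degrees below has to be added to the
statement in \cite{KT}, see Example~\ref{exmp:line}.

\begin{thm}\label{thm:off}
Fix $x,y\in VX$. If $n\ge1$ is congruent modulo $q$ to the distance between
$x$ and $y$, then
\[ p^{(n)}(x,y)=q\,\frac{\deg_X y}{\deg_X o}\,n^{-\alpha}
   \bigl(\sigma(\log_\tau n)+\co_{x,y}(n^{-(1-\alpha)/2})\bigr). \]
For all other $n\ge1$ this probability vanishes.
\end{thm}

\begin{proof}
The last claim is clear. The kernel $k_n(x,y)=p^{(n)}(x,y)/\deg_X y$ is
symmetric, and the numbers $k_n(y,y)$ are the moments of a positive measure
$\nu_y$ on $[-1,1]$. If $y$ has distance $\ell$ from $o$, then
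\[ p^{(\ell)}(o,y)\,p^{(2j)}(y,y)\,p^{(\ell)}(y,o)\le p^{(2j+2\ell)}(o,o), \]
so $k_{2j}(y,y)=\co(j^{-\alpha})$ by Theorem~\ref{thm:main}. Put
$\varphi=k_n(\cdot,y)$ and $j=\lfloor n/2\rfloor$. Since
$(1-\lambda^2)\lambda^{2(n-j)}\le2/n$ on $[-1,1]$, we obtain
\begin{multline*}
 \frac12\sum_{v,w}\deg_X(v)\,p^{(2)}(v,w)\bigl(\varphi(v)-\varphi(w)\bigr)^2
 =\bigl\langle(I-P^2)\varphi,\varphi\bigr\rangle\\
 =\int(1-\lambda^2)\lambda^{2n}\dd\nu_y(\lambda)
 \le\frac2n\,k_{2j}(y,y)=\co(n^{-1-\alpha}).
\end{multline*}
Hence $k_n(x,y)=k_n(o,y)+\co(n^{-(1+\alpha)/2})$ if $x$ is \emph{even}, by
which we mean that some path of even length joins it to $o$. If $x$ and $y$
are both even, symmetry gives $k_n(x,y)=k_n(o,o)+\co(n^{-(1+\alpha)/2})$, and
the assertion follows from Theorem~\ref{thm:main}.

This covers all pairs unless $X$ is bipartite. In that case, if $x$ is not
even, then its neighbours $x'$ are, and $k_n(x,y)$ is the average of the
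values $k_{n-1}(x',y)$. The same applies to $y$. It remains to note that
$n^{-\alpha}\sigma(\log_\tau n)$ changes by $\co(n^{-\alpha-1})$ when $n$ is
replaced by $n-1$ or $n-2$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{exmp}\label{exmp:line}
Let $X$ be the half-line on $\{0,1,2,\dotsc\}$, let $F$ be the set of even
numbers and $\psi(x)=2x$. Then $u(z)=h(z)=z^2/2$, $\mu=2$ and $\tau=4$. From
$G(z)=(1-z^2)^{-1/2}$ we get $\omega=2^{-1/2}$ and $\sigma=(2\pi)^{-1/2}$.
Theorem~\ref{thm:main} becomes the familiar estimate
\[ p^{(2n)}(0,0)=4^{-n}\binom{2n}n=(\pi n)^{-1/2}\bigl(1+\co(n^{-1})\bigr). \]
Moreover $p^{(2n)}(0,2)/p^{(2n)}(0,0)=2n/(n+1)$. This tends to $2$, which is
the quotient of degrees in Theorem~\ref{thm:off}.
\end{exmp}

\begin{exmp}
The cell graph of the Sierpi\'nski graph consists of $\mu=3$ triangles, and
\[ u(z)=\frac{2z^2}{(2-z)(4+z)},\qquad h(z)=\frac{z^2(2+z)}{(2-z)(4+z)}. \]
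Thus $d(z)=z^2/(4-3z)$, $\tau=5$ and $f(1)=5/3$, as predicted by
Theorem~\ref{thm:kac}. Theorem~\ref{thm:main} gives the asymptotic formula of
Grabner and Woess, with exponent $\log3/\log5$ and the error term of Kr\"on
and Teufl.
\end{exmp}

\end{document}
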